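\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RX}{\mathcal{R}_X}
\newcommand{\SX}{\mathcal{S}_X}
\newcommand{\rrm}{r_{\operatorname{Rm}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\pr}{pr}

\title{$\epsilon$-Regularity for Non-collapsed Ricci Flow via the Entropy Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

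\begin{document}

\begin{abstract}
We give a short proof of the $\epsilon$-regularity theorem of Fluck and Hallgren for non-collapsed Ricci flows which almost split $\R^{n-4}$ and have small $L^2$ curvature. The proof needs no K\"ahler assumption in any dimension. Following a strategy of Chen and Donaldson, we show that a counterexample would contain a compact four-manifold which retracts onto its boundary. The retraction is the gradient flow of the scale at which the Nash entropy takes a fixed value.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of Hamilton's Ricci flow \cite{Ham} are studied by rescaling. Perelman \cite{Per} showed that the rescaled flows are non-collapsed, and Bamler \cite{Bam1,Bam2,Bam3} showed that non-collapsed flows have weak limits which are smooth outside a set of parabolic codimension four. The simplest singularities of this codimension are the static cones $\R^{n-4}\times\R^4/\Gamma$. They do occur, for instance as blow-downs of the Eguchi--Hanson metric, but forming one should cost a definite amount of $L^2$ curvature. For metrics with bounded Ricci curvature, this was proved by Cheeger, Colding and Tian \cite{CCT} in the K\"ahler case and for many $\Gamma$ in the real case, and by Chen and Donaldson \cite{CD} in general. Fluck and Hallgren \cite{FH} proved it for Ricci flows which are K\"ahler or four-dimensional, and deduced volume estimates for high-curvature regions. For later volume estimates in dimension four, see \cite{FL,Fl}.

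The purpose of this article is to give a simpler proof of the theorem of Fluck and Hallgren. The argument treats all Ricci flows alike, and yields the following statement. The notation is explained in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:main}
Given $n\geq4$ and $Y<\infty$, there is $\epsilon_0>0$ with the following property. Suppose that $(x_0,t_0)$ is a point of a closed Ricci flow $(M^n,(g_t)_{t\in I})$ which is $(n-4,\epsilon_0,r)$-split, that $\N_{x_0,t_0}(r^2)\geq-Y$, and that
\[
r^{2-n}\int_{t_0-2r^2}^{t_0-\epsilon_0r^2}\int_{P^*_t(x_0,t_0;r)}|Rm|^2\,dg_t\,dt<\epsilon_0 .
\]
Then $\rrm(x_0,t_0)\geq\epsilon_0r$.
\end{Theorem}

\begin{Remark}
Both cases of \cite[Theorem 1.1]{FH} are contained in Theorem \ref{thm:main}. For non-K\"ahler flows with $n>4$, the method of \cite{FH} leaves open the possibility of cones over certain exceptional lens spaces. Theorem \ref{thm:main} excludes these, as was anticipated in \cite[Remark 1.3]{FH}.
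\end{Remark}

The proof in \cite{FH} follows \cite{CCT}. It evaluates a Cheeger--Simons character, or the Chern--Gauss--Bonnet formula, on a four-dimensional slice bounded by $\mathbb{S}^3/\Gamma$. Most of the work goes into showing that this slice is compactly contained in the region where the curvature is small in $L^2$. For this, Fluck and Hallgren construct parabolic regularizations of almost-soliton potentials and prove that they converge uniformly, even at singular points. We need none of these tools. The input we share with \cite{FH} is Bamler's theory, and the only topology we use is that a compact manifold does not retract onto its boundary.

Fix a small $\beta>0$, and define the \emph{entropy scale} $\rho$ on a time slice by $\N_{x,t}(\rho(x)^2)=-\beta$. This is a smooth function which behaves like the distance to the almost-singular set. The proof has three steps.
\begin{enumerate}
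\item If the flow is almost flat near $x$ at scale $\rho(x)$, then $|\nabla\rho|(x)$ is bounded below. The reason is that flat limits are cones $\R^n/\Gamma$, on which $\rho$ is homogeneous of degree one.
\item Slice the flow by a bounded solution $w$ of the heat equation with values in $\R^{n-4}$. The Hardy--Littlewood inequality on $\R^{n-4}\times\R$ gives a slice $\{w=z\}$, at a single time, along which the flow is almost flat at every small scale.
\item The gradient flow of $\rho$ then retracts a component of $\{w=z,\ \rho\leq\lambda\}$ onto its boundary $\mathbb{S}^3/\Gamma$, which is absurd. The flow lines are short, so they also confine this component to the region under control. The compactness problem of \cite{FH} therefore does not arise.
\end{enumerate}

The idea of retracting a Lipschitz slice along the gradient of a scale function is due to Chen and Donaldson \cite{CD}. Their function is a smoothing of the length of a shortest geodesic ``lasso'', and they control it by induction over scales, using a rigidity theorem for flat limit balls. What we add is the choice of the entropy scale, which is already smooth and is controlled by a single compactness argument, together with the parabolic slicing and a direct description of flat limits. The use of the regularity of the Nash entropy in its base point goes back to Hein and Naber \cite{HN} and Bamler \cite{Bam1}.

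Section \ref{sec:prelim} states the results we quote. Section \ref{sec:flat} describes flat limits, Section \ref{sec:scale} contains the gradient estimate for $\rho$, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Setup}

All Ricci flows $(M^n,(g_t)_{t\in I})$ are on closed connected manifolds, and constants may always depend on $n$. We write $d_t$ for the distance of $g_t$, and $\Box=\partial_t-\Delta$. The curvature scale $\rrm(x,t)$ is the supremum of those $r$ for which $|Rm|\leq r^{-2}$ on $B(x,t,r)\times([t-r^2,t+r^2]\cap I)$. We use the standard facts that $\Box|\nabla u|^2=-2|\nabla^2u|^2$ when $\Box u=0$, that $\Box R=2|Rc|^2$, and that $R(\cdot,t)\geq-\frac{n}{2\tau}$ when $[t-\tau,t]\subseteq I$.

\subsection{Conjugate Heat Kernels}

Let $K(x,t;y,s)$ be the heat kernel. The probability measures $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s$, with $\nu_{x,t;t}=\delta_x$, satisfy $\frac{d}{ds}\int u\,d\nu_{x,t;s}=\int\Box u\,d\nu_{x,t;s}$. Writing $K(x,t;\cdot,t-\tau)=(4\pi\tau)^{-n/2}e^{-f}$, the pointed Nash entropy is
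\[
\N_{x,t}(\tau)=\int_Mf\,d\nu_{x,t;t-\tau}-\frac n2 .
\]
Let $d_{W_1}$ be the Wasserstein distance, let $\Var(\mu,\mu')=\iint d^2\,d\mu\,d\mu'$, and set $H_n=\frac{(n-1)\pi^2}{2}+4$. For $|t-t_0|\leq r^2$, we put
\[
P^*_t(x_0,t_0;r)=\big\{x\in M: d_{W_1}^{g_{t_0-r^2}}(\nu_{x_0,t_0;t_0-r^2},\nu_{x,t;t_0-r^2})<r\big\}.
\]
For other $t$ this set is empty.

\begin{Proposition}[{\cite{Bam1}}]\label{prop:bam}
The following hold whenever the times involved belong to $I$.
\begin{enumerate}
\item\label{b:var} \textup{(Lemma 2.7, Corollary 3.7)} For two conjugate heat kernels $\nu_s,\nu'_s$, the functions $d^{g_s}_{W_1}(\nu_s,\nu_s')$ and $\Var_{g_s}(\nu_s,\nu'_s)+H_ns$ are non-decreasing in $s$.
\item\label{b:conc} \textup{(Proposition 5.2)} $\N_{x,t}(\tau)$ is non-increasing and tends to $0$ as $\tau\to0$, and $\tau\N_{x,t}(\tau)$ is concave.
\item\label{b:grad} \textup{(Theorem 5.9)} If $R(\cdot,s)\geq-a$, then $u(x,t)=\N_{x,t}(t-s)$ satisfies
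\[
|\nabla u|^2\leq\frac{n}{2(t-s)}+a,\qquad-\frac{n}{2(t-s)}\leq\Box u\leq0 .
\]
\item\label{b:ker} \textup{(Theorem 7.1)} If $[t-2\tau,t]\subseteq I$ and $\N_{x,t}(\tau)\geq-Y$, then $K(x,t;\cdot,t-\tau)\leq C(Y)\tau^{-n/2}$.
\item\label{b:cen} \textup{(Proposition 9.5)} If $\rrm(x,t)\geq r$ and $0<\theta\leq r^2$, then $d_{W_1}^{g_{t-\theta}}(\delta_x,\nu_{x,t;t-\theta})\leq C\sqrt\theta$.
\item\label{b:eps} \textup{(Theorem 10.2)} There is $\beta=\beta(n)\in(0,\frac12)$ such that $\N_{x,t}(r^2)\geq-\beta$ implies $\rrm(x,t)\geq\beta r$.
\end{enumerate}
\end{Proposition}

We fix this $\beta$, and note that $\beta<\log2$. We record two consequences. First, by Shi's estimates and interior parabolic $W^{2,p}$ estimates, the gradient of the function $u$ in (\ref{b:grad}) is uniformly H\"older continuous in the interior of any parabolic neighborhood on which the curvature and $(t-s)^{-1}$ are bounded. Second, for any smooth function $N(\tau)$ with $\tau N(\tau)$ concave and $N(0^+)=0$,
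\begin{equation}\label{eq:strict}
N(\tau)<0\quad\Longrightarrow\quad 2\big(N(2\tau)-N(\tau)\big)\leq\tau N'(\tau)<0 ,
\end{equation}
where the lower bound requires $N(2\tau)$ to be defined. To see this, compare the derivative of $\tau N$ at $\tau$ with its difference quotients over $[\tau,2\tau]$ and over $[\sigma,\tau]$, where $\sigma$ is so small that $N(\sigma)>N(\tau)$.

\subsection{Integral Almost Properties}

\begin{Definition}
A point $(x_0,t_0)$ is \emph{$(k,\epsilon,r)$-split} if $[t_0-\epsilon^{-1}r^2,t_0]\subseteq I$ and there are solutions $y_1,\dots,y_k$ of $\Box y_a=0$ on $M\times[t_0-\epsilon^{-1}r^2,t_0-\epsilon r^2]$ with
\[
r^{-2}\int_{t_0-\epsilon^{-1}r^2}^{t_0-\epsilon r^2}\int_M|\langle\nabla y_a,\nabla y_b\rangle-\delta_{ab}|\,d\nu_{x_0,t_0;t}\,dt\leq\epsilon\qquad(1\leq a,b\leq k).
\]
\end{Definition}

This is the notion used in \cite[Section 2.4]{FH}, without a normalization of the $y_a$ that we do not need.

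\begin{Definition}
A point $(x,t)$ is \emph{$(\eta,r)$-flat} if $[t-2\eta^{-1}r^2,t]\subseteq I$ and
\[
r^{-2}\int_{t-\eta^{-1}r^2}^{t-\eta r^2}\int_M\min\{r^4|Rm|^2,1\}\,d\nu_{x,t;t'}\,dt'\leq\eta .
\]
\end{Definition}

\begin{Lemma}\label{lem:crit}
Suppose $[t-2\eta^{-1}r^2,t]\subseteq I$ and $\N_{x,t}(\eta^{-1}r^2)\geq-Y$. Put $J=[t-\eta^{-1}r^2,t-\eta r^2]$. Then $(x,t)$ is $(\eta,r)$-flat provided that some Borel set $E\subseteq M\times J$, with time slices $E_{t'}$, satisfies
\[
\sup_{t'\in J}\nu_{x,t;t'}(M\setminus E_{t'})\leq\frac{\eta^2}2,\qquad r^{2-n}\iint_E|Rm|^2\,dg_{t'}\,dt'\leq c(Y)\eta^{1+n/2}.
\]
\end{Lemma}

\begin{proof}
The complement of $E$ contributes at most $\eta/2$. On $E$, use the bound $K\leq C(Y)(\eta r^2)^{-n/2}$ from Proposition \ref{prop:bam}(\ref{b:ker}).
\end{proof}

\subsection{Static $\mathbb{F}$-Limits}

We use Bamler's compactness and structure theory only in the following form. Numbering refers to the arXiv versions.

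\begin{Theorem}[\cite{Bam2,Bam3}]\label{thm:limit}
Let $(M_i^n,(g_{i,t})_{t\in[-T_i,0]})$ be Ricci flows with $T_i\to\infty$, and let $x_i\in M_i$ satisfy $\N_{x_i,0}(1)\geq-Y$. Suppose that for every compact interval $J\subset(-\infty,0)$,
\begin{equation}\label{eq:static}
\int_J\int_{M_i}|Rc|^2\,d\nu_{x_i,0;t}\,dt+\sup_{t\in J}\Big|\int_{M_i}R\,d\nu_{x_i,0;t}\Big|\longrightarrow0 .
\end{equation}
Then a subsequence $\mathbb{F}$-converges to a metric flow consisting of a static part $X\times(-\infty,0)$ and a base point $x_\infty$ at time $0$, with the following properties.
\begin{enumerate}
\item\label{l:space} \textup{(\cite[Definition 2.15, Theorems 2.3, 2.16]{Bam3})} $(X,d)$ is locally compact, and is the metric completion of a connected Riemannian $n$-manifold $(\RX,g_X)$. The regular part of the flow is the constant flow on $\mathcal{R}=\RX\times(-\infty,0)$. The set $\SX=X\setminus\RX$ is closed and has Minkowski dimension at most $n-4$. Balls of radius $r\leq1$ centered in a given bounded set have volume at most $Cr^n$.
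\item\label{l:heat} \textup{(\cite[Section 3, Theorem 7.6]{Bam2}, \cite[Theorem 2.4]{Bam3})} The conjugate heat kernels $\nu_{x;s}$ of the limit are probability measures on $X$ which vanish on $\SX$ and have positive densities on $\RX$. They satisfy the reproduction formula, and
\[
d_{W_1}(\nu_{(p,t);s},\nu_{(q,t);s})\leq d(p,q),\qquad\Var(\nu_{x_\infty;s},\nu_{x_\infty;s})\leq H_n|s| .
\]
If $u$ is bounded and continuous on $\RX\times[s,0)$ and solves the heat equation for $t>s$, then $u(x)=\int u(\cdot,s)\,d\nu_{x;s}$.
\item\label{l:smooth} \textup{(\cite[Theorem 9.31]{Bam2}, \cite[Theorem 2.5]{Bam3})} There are time-preserving embeddings $\psi_i$ into $M_i\times[-T_i,0]$, defined on open sets exhausting $\mathcal{R}$, under which the metrics, the time vector fields, the heat kernels, and the functions $K(x_i,0;\cdot)$ converge in $C^\infty_{\rm loc}$ to those of the limit.
\item\label{l:ent} \textup{(\cite[Theorems 2.10, 2.11]{Bam3})} For every $\tau>0$ we have $\N_{x_i,0}(\tau)\to\N_{x_\infty}(\tau)$, and $\N_{\psi_i(x_i')}(\tau)\to\N_{x'}(\tau)$ whenever $x_i'\to x'$ in $\mathcal{R}$. A point $x\in X\times(-\infty,0)$ with $\lim_{\tau\to0}\N_x(\tau)=0$ lies in $\mathcal{R}$.
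\end{enumerate}
\end{Theorem}

\section{Flat Limits}\label{sec:flat}

We first identify the space $X$ when it is flat. We adapt to triangles the classical use of the Liouville measure to show that almost every geodesic misses a small set.

\begin{Lemma}\label{lem:dev}
Let $X$ be as in Theorem \ref{thm:limit}(\ref{l:space}), with $g_X$ flat. Then $X=\R^n/\Gamma$ and $\RX=U/\Gamma$, where $\Gamma$ is a discrete group of isometries acting freely on a connected, dense, invariant open set $U\subseteq\R^n$.
\end{Lemma}

\begin{proof}
For an orthonormal frame $e:\R^n\to T_x\RX$ and $v\in\R^n$, write $\exp_e(v)=\exp_x(ev)$ whenever this geodesic exists in $\RX$ up to time $1$. Let $T_ve$ be the parallel transport of $e$ along it. The map $T_v$ has inverse $T_{-v}$, and in flat coordinates it is $(x,e)\mapsto(x+ev,e)$. It therefore preserves the natural measure on the frame bundle.

\begin{Claim}\label{claim:fan}
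Let $F\subset\R^n$ be a finite union of possibly degenerate triangles, each with a vertex at $0$. For almost every frame $e$, the map $\exp_e$ is defined on all of $F$.
\end{Claim}

\begin{proof}
Consider frames based in a fixed compact subset of $\RX$, and let $\epsilon$ be small. Choose $\epsilon$-dense points $v_1,\dots,v_m\in F$ with $m\leq C\epsilon^{-2}$. If $\exp_e(v)$ is undefined for some $v\in F$, then the geodesic runs into $\SX$, so there is a first $\sigma\in(0,1)$ with $d(\exp_e(\sigma v),\SX)=2\epsilon$. Choose $j$ with $|v_j-\sigma v|\leq\epsilon$. The geodesic determined by $\sigma v$ stays at distance at least $2\epsilon$ from $\SX$. By flatness, the geodesic determined by $v_j$ exists up to time $1$ and stays within $\epsilon$ of it. So $T_{v_j}e$ is based within $3\epsilon$ of $\SX$, in a fixed bounded set. Such frames have measure at most $C\epsilon^3$, by Theorem \ref{thm:limit}(\ref{l:space}). Hence the exceptional frames have measure at most $Cm\epsilon^3\leq C\epsilon$.
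\end{proof}

The claim lifts to the universal cover $\widetilde{\mathcal{R}}$ of $\RX$. Let $\dev:\widetilde{\mathcal{R}}\to\R^n$ be the developing map, which is a local isometry. Join given points $p,q\in\widetilde{\mathcal{R}}$ by a broken geodesic. Relative to a frame $e$ at $p$, it develops to a polygon with vertices $0=v_0,v_1,\dots,v_m$, where $|v_m|=|\dev p-\dev q|$. Let $F$ be the union of the triangles $[0,v_{j-1},v_j]$, and choose frames $e'\to e$ such that $\exp_{e'}$ is defined on $F$. Being a local isometry, $\exp_{e'}$ maps the polygon to the broken geodesic which starts from $e'$ and has the same development. Thus $\exp_{e'}(0)\to p$ and $\exp_{e'}(v_m)\to q$. These two points are joined by a geodesic of length $|v_m|$, so $d(p,q)\leq|\dev p-\dev q|$.

It follows that $\dev$ preserves distances, and identifies $\widetilde{\mathcal{R}}$ with a connected open set $U\subseteq\R^n$. Claim \ref{claim:fan}, applied to a single segment, shows that $U$ is dense. The deck transformations extend to a group $\Gamma$ of Euclidean isometries, which is discrete because it acts freely and properly discontinuously on $U$. Finally, $X$ is the completion of $U/\Gamma$, which is $\R^n/\Gamma$.
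\end{proof}

Let $\Phi_\tau(q)=(4\pi\tau)^{-n/2}e^{-|q|^2/4\tau}$. For a finite group $\Gamma\subset O(n)$, the Nash entropy of $\R^n/\Gamma$ is the smooth function on $\R^n\times(0,\infty)$ given by
\[
N_\Gamma(p,\tau)=-\int_{\R^n}\log\Big(\sum_{\gamma\in\Gamma}e^{-|q-\gamma p|^2/4\tau}\Big)\Phi_\tau(q-p)\,dq-\frac n2 .
\]
Let $\Gamma_p$ be the stabilizer of $p$. The substitution $q=p+\sqrt\tau v$ and dominated convergence give
\begin{equation}\label{eq:model}
N_\Gamma(ap,a^2\tau)=N_\Gamma(p,\tau),\qquad N_\Gamma(p,0^+)=-\log|\Gamma_p|,\qquad N_\Gamma(0,\tau)=-\log|\Gamma| .
\end{equation}

\begin{Proposition}\label{prop:flat}
Suppose that the points $(x_i,0)$ of a sequence of Ricci flows are $(\eta_i,1)$-flat, where $\eta_i\to0$, and that $\N_{x_i,0}(\eta_i^{-1})\geq-Y$. Then Theorem \ref{thm:limit} applies, and $X=\R^n/\Gamma$ for a finite group $\Gamma\subset O(n)$. Moreover:
\begin{enumerate}
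\item\label{f:ker} $\nu_{(p,t);t-\tau}$ is the image of the measure $\Phi_\tau(q-p)\,dq$, and there is $p_0\in\R^n$ such that $\nu_{x_\infty;-\tau}$ is the image of $\Phi_\tau(q-p_0)\,dq$ for all $\tau>0$.
\item\label{f:reg} $\RX=\{p:\Gamma_p=1\}/\Gamma$, and the fixed space of any $\gamma\neq1$ has dimension at most $n-4$.
\item\label{f:ent} For all $\tau>0$ we have $\N_{x_i,0}(\tau)\to N_\Gamma(p_0,\tau)$. If $t_i\to t<0$, then $\N_{\psi_i(\cdot,t_i)}(\tau)\to N_\Gamma(\cdot,\tau)$ in $C^1_{\rm loc}(\RX)$.
\item\label{f:rad} If $N_\Gamma(p,\tau)=-\beta$, then $\langle\nabla N_\Gamma(p,\tau),p\rangle>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first check \eqref{eq:static}. The function $a_i(t)=\int R\,d\nu_{x_i,0;t}$ satisfies
\[
a_i'=2\int|Rc|^2\,d\nu_{x_i,0;t}\geq\tfrac2na_i^2
\]
up to time $0$, so $a_i(t)\leq\frac{n}{2|t|}$. Also $a_i\geq-n\eta_i/2$ on $[-\eta_i^{-1},0]$. Thus $R$ is bounded in $L^2(d\nu_{x_i,0;t}\,dt)$ over compact subintervals of $(-\infty,0)$. It tends to zero in measure, hence in $L^1$. Since $a_i$ is monotone, $a_i\to0$ locally uniformly, and \eqref{eq:static} follows. By Theorem \ref{thm:limit}(\ref{l:heat}),(\ref{l:smooth}), the metric $g_X$ is flat, so Lemma \ref{lem:dev} applies.

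Convolving a bounded continuous $\Gamma$-invariant function with $\Phi_\tau$ gives a bounded solution of the heat equation on $\RX$. By Theorem \ref{thm:limit}(\ref{l:heat}), the first part of (\ref{f:ker}) therefore holds for regular $p$, and then for all $p$ by continuity. The second part is a special case of \cite[Lemma 4.1]{FH}, and can be seen directly. By the reproduction formula, $\nu_{x_\infty;s}$ is obtained from $\nu_{x_\infty;t}$ by convolution with $\Phi_{t-s}$ for $s<t<0$. Hence $d_{W_1}(\nu_{x_\infty;s},\nu_{x_\infty;t})\leq\sqrt{2n(t-s)}$. These measures thus converge as $t\to0$. The limit has variance zero, so it is a point mass, at $p_0$ say. Letting $t\to0$ in the reproduction formula proves (\ref{f:ker}).

Passing Proposition \ref{prop:bam}(\ref{b:ker}) to the limit gives $\sum_\gamma e^{-|q-\gamma p_0|^2/4\tau}\leq C(Y)$ for $q\in U$ and all $\tau$. Letting $\tau\to\infty$, we see that $\Gamma$ is finite. It fixes the barycenter of an orbit, which we take as the origin.

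By (\ref{f:ker}), we have $\N_{(p,t)}=N_\Gamma(p,\cdot)$ and $\N_{x_\infty}=N_\Gamma(p_0,\cdot)$. So points with $\Gamma_p=1$ are regular, by \eqref{eq:model} and Theorem \ref{thm:limit}(\ref{l:ent}). Since $\Gamma$ acts freely on $U$ and $\dim\SX\leq n-4$, we obtain (\ref{f:reg}). Pointwise convergence in (\ref{f:ent}) is Theorem \ref{thm:limit}(\ref{l:ent}). The H\"older estimate following Proposition \ref{prop:bam} improves it to $C^1_{\rm loc}$ convergence.

By (\ref{f:ent}) and continuity in $p$, the function $N_\Gamma(p,\cdot)$ is non-increasing and $\tau N_\Gamma(p,\tau)$ is concave. If $N_\Gamma(p,\tau)=-\beta>-\log2$, then \eqref{eq:model} forces $N_\Gamma(p,0^+)=0$. Differentiating the scaling identity and using \eqref{eq:strict}, we get $\langle\nabla N_\Gamma,p\rangle=-2\tau\partial_\tau N_\Gamma>0$.
\end{proof}

\section{The Entropy Scale}\label{sec:scale}

\begin{Definition}
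Fix a time $t$. The \emph{entropy scale} $\rho(x)$ is the number $r>0$ such that $t-r^2$ is interior to $I$ and $\N_{x,t}(r^2)=-\beta$, if there is one.
\end{Definition}

By \eqref{eq:strict} and the implicit function theorem, $\rho$ is a well-defined smooth function on an open subset of $M$. If $t-\lambda^2$ is interior to $I$, then $\{\rho\leq\lambda\}=\{x:\N_{x,t}(\lambda^2)\leq-\beta\}$, and this set is compact.

\begin{Lemma}\label{lem:grad}
Given $Y<\infty$, there is $\eta\in(0,\frac12)$ with the following property. If $\rho(x)=r$ at time $t$, if $(x,t)$ is $(\eta,r)$-flat, and if $\N_{x,t}(\eta^{-1}r^2)\geq-Y$, then $|\nabla\rho|(x)>\eta$.
\end{Lemma}

\begin{proof}
Otherwise, after rescaling, there is a sequence as in Proposition \ref{prop:flat} with $\N_{x_i,0}(1)=-\beta$ and $|\nabla\rho|(x_i)\leq\eta_i$. In the limit, $N_\Gamma(p_0,1)=-\beta$. Put $u_i(x,t)=\N_{x,t}(t+1)$. Differentiating the equation defining $\rho$ and using \eqref{eq:strict} gives
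\[
|\nabla u_i|(x_i,0)=2\,|\partial_\tau\N_{x_i,0}(1)|\,|\nabla\rho|(x_i)\leq4Y\eta_i .
\]
By Proposition \ref{prop:bam}(\ref{b:grad}), $|\nabla u_i|$ is uniformly bounded on $M_i\times[-\frac12,0]$. It is uniformly H\"older continuous near $(x_i,0)$, because $\rrm(x_i,0)\geq\beta$. Proposition \ref{prop:bam}(\ref{b:cen}) therefore gives, for small $\theta>0$,
\[
\int_{M_i}|\nabla u_i|\,d\nu_{x_i,0;-\theta}\leq4Y\eta_i+\omega(\theta),
\]
where $\omega(\theta)\to0$ as $\theta\to0$ and $\omega$ does not depend on $i$. Proposition \ref{prop:flat}(\ref{f:ker}),(\ref{f:ent}) and Fatou's lemma yield
\[
\int_{\R^n}|\nabla N_\Gamma(q,1-\theta)|\,\Phi_\theta(q-p_0)\,dq\leq\omega(\theta).
\]
Letting $\theta\to0$, we find $\nabla N_\Gamma(p_0,1)=0$. This contradicts Proposition \ref{prop:flat}(\ref{f:rad}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $k=n-4$. Let $\eta$ be the constant of Lemma \ref{lem:grad} for the entropy bound $Y+1$, and set $\lambda=\eta/(4n)$. Suppose the theorem fails for $\epsilon_0=i^{-n}$, for every $i\geq2$. Translate and rescale so that $t_0=0$ and $r=i$. We obtain flows on $M_i$, defined at least on $[-2i^2,0]$, and points $x_i$ with $\rrm(x_i,0)\to0$ and
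\begin{equation}\label{eq:hyp}
\N_{x_i,0}(i^2)\geq-Y,\qquad\int_{-i^2}^{-i^{-2}}\int_{P_t^*(x_i,0;i)}|Rm|^2\,dg_t\,dt\leq i^{-2}.
\end{equation}
We also obtain solutions $y_1,\dots,y_k$ of the heat equation with
\begin{equation}\label{eq:split}
\int_{-i^2}^{-i^{-2}}\int_{M_i}|\langle\nabla y_a,\nabla y_b\rangle-\delta_{ab}|\,d\nu_{x_i,0;t}\,dt\leq i^{-2}.
\end{equation}
We often omit the index $i$, and we pass to subsequences freely. When $n=4$, the space $\R^k$ is a point, and the argument is unchanged.

\subsection{The Limit}

For $t\in[-i^2,0]$, set $b(x,t)=\int d_t^2(x,\cdot)\,d\nu_{x_i,0;t}$. The function $\sqrt{b(\cdot,t)}$ is $1$-Lipschitz. Proposition \ref{prop:bam}(\ref{b:var}) gives
\begin{equation}\label{eq:b}
\{b(\cdot,t)<i^2\}\subseteq P^*_t(x_i,0;i),\qquad\int b(\cdot,t')\,d\nu_{x,t;t'}\leq b(x,t)+H_n(t-t')\quad(t'\leq t).
\end{equation}
Since $b(x_i,0)=0$, we have $\nu_{x_i,0;t}(\{b\geq i^2\})\leq H_n|t|/i^2$. By \eqref{eq:hyp} and Lemma \ref{lem:crit}, applied to the sets $\{b<i^2\}$, the points $(x_i,0)$ are $(\eta_i,1)$-flat for some $\eta_i\to0$ with $\eta_i\geq i^{-2}$. Let $X=\R^n/\Gamma$ be the limit given by Proposition \ref{prop:flat}.

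\begin{Claim}\label{claim:cone}
$X=\R^k\times\R^4/\Gamma$, where $\Gamma\subset O(4)$ is nontrivial and acts freely on $\mathbb{S}^3$.
\end{Claim}

\begin{proof}
Proposition \ref{prop:bam}(\ref{b:eps}) gives $\N_{x_i,0}(1)<-\beta$ for large $i$. So $N_\Gamma(p_0,1)\neq0$, and $\Gamma$ is nontrivial. The forms $dy_a$ solve the Hodge heat equation, and by \eqref{eq:split} their pullbacks are bounded in $L^2_{\rm loc}(\mathcal{R})$. They therefore subconverge smoothly to orthonormal $1$-forms on $\mathcal{R}$. These are parallel on each time slice, because $\Box|\nabla y_a|^2=-2|\nabla^2y_a|^2$. Lifting them to $U$ shows that $\Gamma$ fixes a $k$-dimensional subspace pointwise. Now apply Proposition \ref{prop:flat}(\ref{f:reg}).
\end{proof}

We write $p=(p',p'')\in\R^k\times\R^4$ and $L=\mathbb{S}^3/\Gamma$. Let $\pr:\RX\to L$ be the map induced by $p\mapsto p''/|p''|$.

\subsection{The Slice}

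For $1\leq a\leq k$, transplant the function $\sin p'_a$ to $M_i$ by $\psi_i(\cdot,-2)$, and extend it by zero. Let $w_a$ be the solution of the heat equation on $M_i\times(-2,0]$ with this initial value, and put $w=(w_1,\dots,w_k)$. The heat kernels converge on $\mathcal{R}$ without loss of mass, so
\begin{equation}\label{eq:wconv}
w_a\circ\psi_i\longrightarrow e^{-(t+2)}\sin p'_a
\end{equation}
pointwise on $\RX\times(-2,0)$. By interior estimates the convergence is locally smooth.

We have $|w_a|\leq1$, and $w_a^2+2(t-t_1)|\nabla w_a|^2$ is a subsolution for $t\geq t_1>-2$. Hence $|\nabla w_a|\leq1$ on all of $M_i\times[-\frac32,0]$. Since $\Box|w-c|^2=-2|\nabla w|^2$ for constant $c$, we obtain, for $-\frac32\leq t'\leq t\leq0$,
\begin{equation}\label{eq:wlip}
|w(x,t)-w(\tilde x,t)|\leq n\,d_t(x,\tilde x),\qquad\int|w-w(x,t)|^2\,d\nu_{x,t;t'}\leq2n(t-t').
\end{equation}

Restrict the measure $|Rm|^2\,dg_t\,dt$ to $\{b<i^2,\ -\frac32\leq t\leq-\frac12\}$, and push it forward by $(w,t)$ to a measure $\mu_i$ on $\R^k\times\R$. Its mass is at most $i^{-2}$. The parabolic balls $Q(z,t,s)=B(z,s)\times(t-s^2,t+s^2)$ have volume proportional to $s^{n-2}$. By the weak-type maximal inequality, the set of $(z,t)$ with $\sup_ss^{2-n}\mu_i(Q(z,t,s))>i^{-1}$ has Lebesgue measure at most $C/i$. Together with Sard's theorem, this lets us choose $(z_i,t_i)\to(0,-1)$ such that $z_i$ is a regular value of $w(\cdot,t_i)$ and
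\begin{equation}\label{eq:max}
\mu_i(Q(z_i,t_i,s))\leq i^{-1}s^{n-2}\qquad\text{for all }s>0 .
\end{equation}
From now on we work at time $t_i$. In particular, $\rho$ is the entropy scale at that time, $d=d_{t_i}$, and $\psi=\psi_i(\cdot,t_i)$.

The function $N_\Gamma(\cdot,\lambda^2)$ does not depend on $p'$. By \eqref{eq:model}, it runs from $-\log|\Gamma|<-\beta$ to $0$ along each ray of $\R^4$. By Proposition \ref{prop:flat}(\ref{f:rad}), it crosses $-\beta$ exactly once on each ray, and transversally. Choose $\Lambda$ so that all crossings occur in $\{\Lambda^{-1}<|p''|<\Lambda\}$, and set
\[
A=\{|p'|\leq1,\ \Lambda^{-1}\leq|p''|\leq\Lambda\}/\Gamma\subset\RX,\qquad S=\psi(A)\cap\{w=z_i,\ \rho=\lambda\}.
\]

\begin{Claim}\label{claim:top}
For large $i$, the following hold.
\begin{enumerate}
\item\label{t:diff} The map $(w,\rho)$ is a submersion along $S$, and $\pr\circ\psi^{-1}:S\to L$ is a diffeomorphism.
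\item\label{t:int} Every point of $\psi(A)$ with $\rho=\lambda$ and $|w-z_i|\leq\frac14$ is interior to $\psi(A)$.
\end{enumerate}
\end{Claim}

\begin{proof}
By \eqref{eq:wconv} and Proposition \ref{prop:flat}(\ref{f:ent}), the maps $x\mapsto(w(x)-z_i,\N_{x,t_i}(\lambda^2))$, composed with $\psi$, converge in $C^1(A)$ to
\[
\big(e^{-1}\sin p'_1,\dots,e^{-1}\sin p'_k,\ N_\Gamma(p,\lambda^2)\big).
\]
On each fiber of $\pr|_A$, this limit takes the value $(0,-\beta)$ exactly once, at an interior point where its differential along the fiber is invertible. The implicit function theorem gives (\ref{t:diff}). At each point of $\partial A$, either $N_\Gamma(p,\lambda^2)\neq-\beta$, or the first $k$ components have norm at least $e^{-1}\sin1>\frac14$. Since $\partial A$ is compact, this gives (\ref{t:int}).
\end{proof}

Now consider the compact set
\[
W=\{x\in M_i:\ \rho(x)\leq\lambda,\quad d(x,\psi(A))\leq2,\quad|w(x)-z_i|\leq n\eta^{-1}\rho(x)\}.
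\]

\begin{Claim}\label{claim:W}
For large $i$, we have $|\nabla\rho|>\eta$ on $W$.
\end{Claim}

\begin{proof}
The sets $\psi(A)$ have bounded diameter, and their $\nu_{x_i,0;t_i}$-measure is bounded below. Since $\int b\,d\nu_{x_i,0;t_i}\leq2H_n$ and $\sqrt b$ is $1$-Lipschitz, we have $b\leq B$ on $W$, for some $B$ independent of $i$. Let $x\in W$ and $s=\rho(x)$, so that $\eta^{-1}s^2\leq\frac14$. We verify the hypotheses of Lemma \ref{lem:grad}, with estimates that are uniform in $x$.

By Proposition \ref{prop:bam}(\ref{b:grad}), the function $u(x',t')=\N_{x',t'}(t'+i^2)$ satisfies $\Box u\leq0$, and $|\nabla u|\leq C/i$ at time $t_i$. Hence
\[
-Y\leq u(x_i,0)\leq\int u\,d\nu_{x_i,0;t_i}\leq u(x,t_i)+C\sqrt B/i .
\]
For large $i$, this gives $\N_{x,t_i}(\eta^{-1}s^2)\geq u(x,t_i)\geq-Y-1$.

Next, for $D>n\eta^{-1}$, let
\[
E=\{(x',t'):\ t_i-\eta^{-1}s^2\leq t'\leq t_i-\eta s^2,\quad b(x',t')<i^2,\quad|w(x',t')-z_i|<Ds\}.
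\]
By \eqref{eq:b}, \eqref{eq:wlip} and Markov's inequality, for $t'$ in this range,
\[
\nu_{x,t_i;t'}(M_i\setminus E_{t'})\leq\frac{B+H_n}{i^2}+\frac{2n\eta^{-1}}{(D-n\eta^{-1})^2}.
\]
Fix $D=D(\eta)$ so that the last term is at most $\eta^2/4$. The map $(w,t)$ sends $E$ into $Q(z_i,t_i,Ds)$, so \eqref{eq:max} gives
\[
s^{2-n}\iint_E|Rm|^2\,dg_{t'}\,dt'\leq D^{n-2}/i .
\]
For large $i$, Lemma \ref{lem:crit} shows that $(x,t_i)$ is $(\eta,s)$-flat. Lemma \ref{lem:grad} now applies.
\end{proof}

\subsection{The Retraction}

Fix a large $i$. The set $S$ is connected, being diffeomorphic to $L$. Let $\Sigma$ be the component of the compact set $\{w=z_i,\ \rho\leq\lambda\}$ which contains $S$, and put
\[
\Sigma_1=\{x\in\Sigma:d(x,\psi(A))<1\}\subseteq W .
\]

For $x\in\Sigma_1$, let $\gamma$ be the maximal forward integral curve of $\nabla\rho/|\nabla\rho|^2$ in the open set $\{|\nabla\rho|>\eta\}$ which starts at $x$. Parametrize it so that $\rho(\gamma(s))=s$. Its speed is less than $\eta^{-1}$. As long as $s\leq\lambda$, we therefore have, by \eqref{eq:wlip},
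\begin{equation}\label{eq:short}
d(\gamma(s),x)\leq\eta^{-1}s\leq\tfrac1{4n},\qquad|w(\gamma(s))-z_i|\leq n\eta^{-1}s\leq\tfrac14 .
\end{equation}
Thus $\gamma(s)$ remains in $W$. By Claim \ref{claim:W}, this is a compact subset of $\{|\nabla\rho|>\eta\}$, so $\gamma$ exists up to $s=\lambda$. Define $\pi(x)=\gamma(\lambda)$. Then $\pi$ is the restriction of a smooth map, and it fixes every point of $\Sigma_1$ at which $\rho=\lambda$.

Let $\Sigma'=\{x\in\Sigma_1:\pi(x)\in\psi(A)\}$, which contains $S$. If $x\in\Sigma'$, then $\pi(x)$ is interior to $\psi(A)$, by \eqref{eq:short} and Claim \ref{claim:top}(\ref{t:int}). So $\Sigma'$ is open in $\Sigma$. By \eqref{eq:short}, the points of $\Sigma'$ lie within $\frac1{4n}$ of $\psi(A)$, so the closure of $\Sigma'$ lies in $\Sigma_1$. Since $\psi(A)$ is closed, $\Sigma'$ is closed in $\Sigma$. Hence $\Sigma'=\Sigma$.

In particular, a point $x\in\Sigma$ with $\rho(x)=\lambda$ satisfies $x=\pi(x)\in\psi(A)$, so it belongs to $S$. As $z_i$ is a regular value of $w$, Claim \ref{claim:top}(\ref{t:diff}) shows that $\Sigma$ is a compact smooth four-manifold with boundary $S$, and that the smooth map
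\[
\pr\circ\psi^{-1}\circ\pi:\Sigma\longrightarrow L
\]
restricts to a diffeomorphism on $\partial\Sigma$. The preimage of a regular value would be a compact one-manifold with exactly one boundary point. This contradiction proves Theorem \ref{thm:main}. \qed

\end{document}
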